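\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\newtheorem{corollarymain}[theoremain]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Int}{\mathrm{Int}}

\begin{document}

\title{The least entropy forced by a transverse self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Calvez and Tal proved that a surface homeomorphism has entropy at least $\log 4/(3q)$ if a transverse trajectory of order $q$ crosses itself. We find the optimal bound for every $q$. It is $\log\lambda_q$, where $\lambda_q>1$ solves $\lambda^q=\lambda^{q-1}+2$. This number is at least $(\log 3)/q$ and is asymptotic to $(\log q)/q$. It is attained on every surface by a $\mathcal C^\infty$ diffeomorphism. The lower bound comes from horseshoes that factor onto a full shift on the surface itself, without a finite extension. This settles a point left open by Le Calvez and Tal.
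\end{abstract}

\maketitle

\section{Introduction}

Our surfaces are oriented and without boundary, and need not be compact. As in \cite{LT2}, the entropy $h(f)$ of a homeomorphism $f$ is computed on the one-point compactification. Given $m\geq2$, we call a compact set $Z$ a \emph{horseshoe with $m$ symbols} for $f^n$ if $f^n(Z)=Z$ and there is a continuous map from $Z$ onto $\{1,\dots,m\}^{\Z}$ such that:
\begin{itemize}
\item it semi-conjugates $f^n\vert_Z$ to the shift;
\item every sequence of period $p$ is the image of a point of period $p$ for $f^n$.
\end{itemize}
The \emph{topological horseshoes} of \cite{LT2} are defined by a weaker condition, in which these properties are required only of a finite extension of $f^n\vert_Z$.

The forcing theory of Le Calvez and Tal \cite{LT1} describes the orbits of a homeomorphism isotopic to the identity by paths transverse to a foliation. The fundamental theorem of \cite{LT2}, Theorem N, deals with the case where the path of an orbit segment of length $q$ crosses itself in the space of leaves. It states that $f$ then has a topological horseshoe, and that
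$$h(f)\geq\frac{\log4}{3q}.$$
The construction has since been adapted to produce rotational horseshoes and connections between them \cite{GM,GLP,Gui}. For instance, \cite[Theorem 3.11]{Gui} gives a rotational horseshoe with $k$ deck transformations for $f^{kq}$. For periodic orbits, Chor and Meiwes \cite{CM} obtained bounds that grow with the number of self-intersections. Under the hypothesis of Theorem N, all the bounds that we know of have the form $c/q$, with $c\leq(\log4)/3$. We show that the true order is $(\log q)/q$, and we compute the best bound exactly.

\subsection{Forcing results}

The vocabulary used below is recalled in Section \ref{s:prelim}. For $q\geq1$, let $\lambda_q$ be the unique solution in $(1,+\infty)$ of
$$\lambda^{q}=\lambda^{q-1}+2.$$

\begin{theoremain}\label{th:lower}
Let $I$ be a maximal identity isotopy of a homeomorphism $f$ of a surface $M$, and let $\F$ be transverse to $I$. Assume that $I^q_{\F}(z)$ has an $\F$-transverse self-intersection for some $z\in\dom(I)$ and some $q\geq1$. Then, for every $n>5q$, the map $f^n$ has a horseshoe in $\dom(I)$ with at least $\lambda_q^{\,n-5q}$ symbols. In particular, $f^n$ has at least $\lambda_q^{\,n-5q}$ fixed points in $\dom(I)$, and
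$$h(f)\geq\log\lambda_q.$$
\end{theoremain}

\begin{theoremain}\label{th:sharp}
For every $q\geq1$ and every smooth surface $M$, there exist $f$, $I$, $\F$ and $z$ satisfying the hypotheses of Theorem \ref{th:lower} such that $f$ is a $\mathcal C^\infty$ diffeomorphism supported in a disk and
$$h(f)=\log\lambda_q.$$
Moreover, for every $n\geq1$, the map $f^n$ has at most $\lambda_q^{\,n+q}$ fixed points in $\dom(I)$.
\end{theoremain}

\begin{remarks*}
One has $\lambda_1=3$, $\lambda_2=2$ and $\lambda_3=1.695\dots$ Since $\lambda_q^q=\lambda_q^{q-1}+2\geq3$, the constant $(\log4)/3=0.462\dots$ can be replaced with $\log3=1.098\dots$, and no larger constant is valid for all $q$. Setting $u=q\log\lambda_q$, the equation gives $ue^u\sim2q$ as $q\to+\infty$, and therefore
$$\log\lambda_q=\frac{\log q-\log\log q+\log2+o(1)}{q}.$$

The first footnote of \cite{LT2} raises the question whether the construction can be carried out on the surface without a finite extension. Theorem \ref{th:lower} shows that it can. We do not treat the more general question, in the same footnote, about arbitrary topological horseshoes.
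\end{remarks*}

The numbers $\lambda_q$ are familiar from the simplest homoclinic tangles of a saddle point, see \cite{RK,MHDK}. Collins \cite{Co1,Co2} developed a general theory of the entropy forced by a piece of tangle. In those works the pattern of stable and unstable curves is part of the data. Here we know only that one orbit goes from one Brouwer line to another, and the estimate must hold whatever the pattern of their iterates.

The geometric setting of our proof comes from \cite[Section 3]{LT2}. The arcs that we call bridges, and the rectangles they bound, are adapted from there. The main new ingredient is the recursion in Proposition \ref{p:count}, which is modelled on Thurston's algorithm for the core entropy of a polynomial (see \cite{Ti}). Periodic points are found by the path-stretching argument of Papini and Zanolin \cite{PZ}. The examples are dissipative separatrix maps close to an anti-integrable limit in the sense of \cite{AA}.

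\subsection{An application}

Here is a consequence whose statement involves no foliation.

\begin{corollarymain}
Let $f$ be a homeomorphism of the open annulus isotopic to the identity, $\check f$ a lift to the plane, and $T$ a generator of the covering group. Let $\check D$ be a lift of an open disk, with $\check f(\check D)\cap\check D=\emptyset$. Assume that a point $\check z\in\check D$ satisfies $\check f^{n}(\check z)\in T^{i}(\check D)$ and $\check f^{q}(\check z)\in T^{j}(\check D)$, where $0<n<q$ and $i>\max(0,j)$. Then $h(f)\geq\log\lambda_q$.
\end{corollarymain}

Indeed, it is shown at the end of \cite[Section 5.1]{LT2} that in this situation $I^q_\F(z)$ has a transverse self-intersection for suitable $I$ and $\F$, where $z$ is the projection of $\check z$.

\subsection{Notations and organization of the paper}

An \emph{arc} is an injective path defined on a compact interval, or its image. A set is \emph{$T$-free} if it is disjoint from its image by $T$. The two open sides of an oriented line $\phi$ of the plane are denoted $R(\phi)$ and $L(\phi)$.

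Section \ref{s:prelim} collects known facts. Theorem \ref{th:lower} is proved in Section \ref{s:lower}, and Theorem \ref{th:sharp} in Section \ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}

\subsection{Maximal isotopies and transverse trajectories}

We refer to \cite[Section 2]{LT2} for details. Let $I$ be an isotopy from the identity to $f$. We write $\fix(I)$ for the set of points that do not move during the isotopy, and $\dom(I)$ for its complement. The isotopy is \emph{maximal} if and only if no fixed point of $f$ in $\dom(I)$ has a trajectory that is contractible in $\dom(I)$.

Let $\F$ be an oriented foliation of $\dom(I)$. A path is \emph{transverse} if it locally crosses the leaves from right to left. The foliation is \emph{transverse to $I$} if the trajectory of each $z\in\dom(I)$ is homotopic in $\dom(I)$, with fixed ends, to a transverse path $I_\F(z)$. Maximal isotopies and transverse foliations exist by \cite{BCL,LC}. The concatenation of the paths $I_\F(f^k(z))$, $0\leq k<q$, is denoted $I^q_\F(z)$.

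Let $I$ be maximal and $\F$ transverse to $I$. The universal covering space $P$ of a connected component $\Sigma$ of $\dom(I)$ is a plane. Lifting $I$ gives a fixed point free lift $F$ of $f\vert_\Sigma$, which commutes with the covering group $G$. Every lifted leaf $\phi$ is a line, and
\begin{equation}\label{e:brouwer}
F\big(\overline{L(\phi)}\big)\subset L(\phi),\qquad F^{-1}\big(\overline{R(\phi)}\big)\subset R(\phi).
\end{equation}
We write $\phi_x$ for the lifted leaf through $x\in P$.

\subsection{Transverse intersections}

Two transverse paths of $P$ \emph{intersect transversally} if they have subpaths through a common interior point $x$ such that:
\begin{itemize}
\item each of the two initial leaves is on the left of the other;
\item each of the two final leaves is on the right of the other;
\item the subpath that starts above the other, relative to $\phi_x$, ends below it.
\end{itemize}
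The closed right sides of the initial leaves and the closed left sides of the final leaves are then four disjoint half-planes. Those of the first path alternate with those of the second in the cyclic order at infinity. Replacing the subpaths with the whole paths only shrinks the half-planes, so this remains true.

A path has an \emph{$\F$-transverse self-intersection} if a lift $\widetilde\gamma:[a,b]\to P$ intersects $S\widetilde\gamma$ transversally for some $S\in G$. With $A=\overline{R(\phi_{\widetilde\gamma(a)})}$ and $B=\overline{L(\phi_{\widetilde\gamma(b)})}$, we then have:
\begin{itemize}
\item[$(*)$] the sets $A$, $B$, $S(A)$, $S(B)$ are pairwise disjoint, and there is no path $\sigma$ from $A$ to $B$ such that $A\cup\sigma\cup B$ is $S$-free.
\end{itemize}

\subsection{Classical facts}

We will use the Jordan--Schoenflies theorem and the following results.
\begin{itemize}
\item[(F1)] Let $H$ be an orientation preserving plane homeomorphism without fixed points. Every forward orbit of $H$ tends to infinity. Every arcwise connected $H$-free set is $H^k$-free for all $k\neq0$ (Brouwer, see \cite{Gl}).
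\item[(F2)] If a compact subset of a rectangle meets every path of the rectangle joining two opposite sides, it contains a connected set that meets the two other sides (see \cite[Lemma 1.1.17]{Pi}).
\item[(F3)] Every nontrivial element of $G$ is a positive power of an element $T$ that is not a proper power. If $\Sigma$ is not a torus, then $G$ is free or is a torsion free cocompact Fuchsian group. In that case a relation $UT^aU^{-1}=T^b$ with $a\neq0$ implies $U\in\langle T\rangle$.
\end{itemize}

\section{Construction of horseshoes}\label{s:lower}

In this section the hypotheses of Theorem \ref{th:lower} hold, and $\lambda=\lambda_q$. Let $\Sigma$ be the component of $\dom(I)$ that contains $z$. Let $\widetilde\gamma$ be a lift of $I^q_\F(z)$, going from $\widetilde z$ to $F^q(\widetilde z)$, and let $A$, $B$, $S$ be as in $(*)$. We write $S$ as a positive power of an element $T\in G$ that is not a proper power.

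\subsection{Preliminary results}

For $i\in\Z$, consider the \emph{half-strips}
$$A_i=\left[i-\tfrac18,i+\tfrac18\right]\times(-\infty,0],\qquad B_i=A_i+\left(\tfrac12,0\right).$$
We say that they have \emph{positions} $i$ and $i+\frac12$.

\begin{lemma}\label{l:normal}
After replacing $T$ with $T^{-1}$ if necessary, one can identify $P$ with $\R^2$ so that $T(x,y)=(x+1,y)$, $A=A_0$ and $B=B_k$ for some $k\geq1$. Moreover, $\Sigma$ is not a torus.
\end{lemma}

\begin{proof}
Two closed half-planes bounded by leaves are disjoint, are nested, or cover $P$. If $A$ and $T(A)$ were nested, so would be $A$ and $S(A)$. If they covered $P$, then $P\setminus A$ would be $T$-free, hence $S$-free by (F1), and $A\cup S(A)$ would be $P$. Both cases contradict $(*)$. So $A$ is $T$-free, and the sets $T^i(A)$ are pairwise disjoint by (F1). The same holds for the sets $T^j(B)$.

Suppose that $T^i(A)\subset T^j(B)$. By \eqref{e:brouwer}, the point $T^iF^q(\widetilde z)$ lies in $T^j(B)\cap T^i(B)$. So $i=j$ and $A\subset B$, which is false. The opposite inclusion is excluded in the same way, using $F^{-q}$. The equality $T^i(A)\cup T^j(B)=P$ would give $T^{i+1}(A)\subset T^j(B)$. Hence all the sets $T^i(A)$, $T^j(B)$ are pairwise disjoint.

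A flow box meets at most one of the sets $T^i(A)$, because such a set contains all plaques on the right of any plaque it meets. Likewise it meets at most one of the sets $T^j(B)$. So $A$ and $B$ project onto disjoint properly embedded half-planes of the open annulus $P/\langle T\rangle$. Each of them tends to one end of the annulus, and forms a closed disk with this end.

If the two ends were different, the Schoenflies theorem would give coordinates where $T$ is the unit translation, $A=A_0$ and $B=[k-\frac18,k+\frac18]\times[1,+\infty)$. The segment from $(0,0)$ to $(k,1)$ would contradict $(*)$. So the ends are equal, and there are coordinates where $T$ is the unit translation, $A=A_0$ and $B=B_k$. If $k\in\{-1,0\}$, a horizontal segment contradicts $(*)$. The reflection $x\mapsto-x$ changes $k$ into $-k-1$, so we can assume that $k\geq1$.

Finally, since $\widetilde\gamma$ meets $S\widetilde\gamma$, a subpath of $\widetilde\gamma$ joins a point to its image by $S$ or $S^{-1}$. The translates of this subpath form an $S$-invariant transverse path $\Gamma$. If $\Sigma$ were a torus, the annulus would be an infinite cyclic cover of $\Sigma$. Some $U\in G$ would then send $\Gamma$ into $\{y<0\}$. The path $U\Gamma$, being $S$-invariant, would meet $A$. But a transverse path that ends in $A$ is contained in $A$. So $A$ would contain one half of $U\Gamma$, and would meet $S(A)$.
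\end{proof}

We keep these coordinates and define
$$W=\R^2\setminus\bigcup_{i\in\Z}\Int(A_i),\qquad V_j=\bigcup_{n\geq0}F^{-n}(B_j).$$
By \eqref{e:brouwer}, we have $F(W)\subset W$. The sets $V_j$ are $F$-invariant and pairwise disjoint, and $T(V_j)=V_{j+1}$.

A \emph{bridge} is an arc from $A_0$ to $A_1$ whose interior meets no half-strip. The complement of $\Int(A_0\cup A_1)$ is homeomorphic to $[0,1]\times\R$, and a bridge cuts it into two connected parts. One part contains $B_0$ and is called the \emph{inside} of the bridge. The other, the \emph{outside}, contains all the half-strips except $A_0$, $B_0$ and $A_1$. A connected subset of $W$ that is disjoint from a bridge lies either inside or outside it.

\begin{lemma}\label{l:bridges}
There exist bridges $\beta\subset F^{-q}(B_1)$ and $\beta'\subset F^{-2q}(B_2)$.
\end{lemma}

\begin{proof}
Let $j\geq1$. We claim that every arc of $V_j$ going from a half-strip of position $\leq0$ to a half-strip of position $\geq1$ contains a bridge. Such an arc avoids $B_0$. So it has a subarc $\alpha$ that joins half-strips of positions $c\leq0$ and $c'\geq1$, and whose interior meets no half-strip. Suppose that $c+1<c'$. The union of $\alpha$ and these two half-strips separates the half-strips of positions $c+1$ and $c'+1$. So $T(\alpha)$ meets $\alpha$, which is impossible because $V_j\cap V_{j+1}=\emptyset$. Hence $c=0$ and $c'=1$, as claimed.

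The set $F^{-q}(B_1)$ is arcwise connected, contains $B_1$ and meets $A_{1-k}$. So it contains a bridge $\beta$. In particular, the connected set $F^q(A_0)$ meets $B_1$. It also contains $A_0$ and is disjoint from $A_1\cup A_2$, so it meets $T(\beta)$. Thus the arc $F^{-q}(T(\beta))\subset F^{-2q}(B_2)$ meets $A_0$. It has one end in $A_1$, so it contains a bridge $\beta'$.
\end{proof}

The bridges $\beta$ and $\beta'$ are disjoint. Together with an arc of $\partial A_0$ and an arc of $\partial A_1$, they bound a compact rectangle $\Delta\subset W$ that meets no $B_j$. We say that a path \emph{crosses} $\Delta$ if it lies in $\Delta$ and has one end on $\beta$ and the other on $\beta'$.

\begin{lemma}\label{l:rectangle}
\begin{enumerate}
\item Every path of $W$ from $B_0$ to $B_j$, $j\neq0$, has a subpath that crosses $\Delta$.
\item One has $T^j(\Delta)\cap\Delta=\emptyset$ for every $j\neq0$.
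\item One has $F^m(\beta)\cap\beta=\emptyset$ for every $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A path as in (1) starts inside both bridges and ends outside both, which gives (1).

One of the two bridges, say $b$, has the other in its inside. The union $D$ of $b$ and its inside is a connected subset of $W$ containing $\Delta$. Let $j\neq0$. The arc $T^j(b)$ is disjoint from $b$, because $b$ lies in $V_1$ or in $V_2$. It has an end on some $A_i$ with $i\neq0,1$, so it is outside $b$. Applying this to $-j$ shows that $b\cap T^j(D)=\emptyset$. The connected set $T^j(D)$ contains $T^j(b)$, so it is outside $b$. This proves (2).

If $F^m(\beta)$ met $\beta$, then $\bigcup_{i\geq0}T^{-1}F^{im}(\beta)$ would be a connected subset of $W\cap V_0$ meeting $A_{-1}$ and $B_0$. It would therefore meet $\beta\subset V_1$, which is impossible.
\end{proof}

\subsection{Counting changes of color}

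Say that a point $x$ has \emph{$n$-color} $j$ if $F^n(x)\in B_j$. It then has $n'$-color $j$ for every $n'\geq n$. For a path $\sigma$, let $\nu_n(\sigma)$ be the number of changes of $n$-color along $\sigma$, where points without an $n$-color are ignored. This number is finite. For nonempty subsets $X,Y$ of $W$, set
$$d_n(X,Y)=\min\{\nu_n(\sigma)\mid \sigma \text{ is a path of $W$ from $X$ to $Y$}\}.$$
This quantity is symmetric, $T$-invariant and non-decreasing in $n$. It does not decrease when $X$ or $Y$ is replaced with a subset. Since $F(W)\subset W$ and $\nu_{n+1}(\sigma)=\nu_n(F\circ\sigma)$, we have
\begin{equation}\label{e:push}
d_{n+1}(X,Y)\geq d_n(F(X),F(Y)).
\end{equation}
Cutting a path at a point of $\beta$ shows that
\begin{equation}\label{e:cut}
d_n(X,Y)\geq d_n(X,\beta)+d_n(\beta,Y)\quad\text{if $X$ and $Y$ are on opposite sides of $\beta$.}
\end{equation}

\begin{proposition}\label{p:count}
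For every $n\geq4q$, one has $d_n(\beta,\beta')\geq\lambda^{n-5q+1}$.
\end{proposition}

\begin{proof}
Write $\beta_m=F^m(\beta)$. By Lemma \ref{l:rectangle}(3), each arc $\beta_m$, $m\geq1$, is inside or outside $\beta$. We define arcs $X_m$, an integer $r$ and a set $Y$ according to the position of $\beta_1$.

\medskip
\noindent\emph{First case: $\beta_1$ is outside $\beta$.} Set $X_m=T^{-1}(\beta_m)$ for $m\geq0$. These arcs lie in $W\cap V_0$, so they are disjoint from $\beta$. The arc $X_0$ meets $A_{-1}$ and is outside. For $m\geq q$, the arc $X_m$ lies in $B_0$ and is inside. So there exists $r\in\{1,\dots,q\}$ such that $X_{r-1}$ is outside and every $X_m$, $m\geq r$, is inside. Set
$$Y=B_0\cup\bigcup_{m\geq r-1}X_m.$$

\noindent\emph{Second case: $\beta_1$ is inside $\beta$.} Set $X_m=\beta_m$. For $m\geq q$, the arc $X_m$ lies in $B_1$ and is outside. So there exists $r\in\{2,\dots,q\}$ such that $X_{r-1}$ is inside and every $X_m$, $m\geq r$, is outside. Set
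$$Y=B_1\cup\bigcup_{m\geq r-1}X_m.$$

In both cases:
\begin{itemize}
\item $F(Y)\subset Y$, and the sets $F(Y)$ and $\beta_1$ are on opposite sides of $\beta$;
\item $X_{r-1}$ and $X_r$ are contained in $Y$ and are on opposite sides of $\beta$.
\end{itemize}
Set $s_n=d_n(Y,\beta)$. By \eqref{e:push} and \eqref{e:cut}, for every nonempty $Y'\subset Y$ and every $n\geq1$,
\begin{equation}\label{e:step}
d_n(Y',\beta)\geq d_{n-1}(F(Y'),\beta_1)\geq d_{n-1}(F(Y'),\beta)+d_{n-1}(\beta,\beta_1).
\end{equation}
For the same reasons, if $n\geq q$,
$$d_{n-1}(\beta,\beta_1)\geq d_{n-r}(\beta_{r-1},\beta_r)=d_{n-r}(X_{r-1},X_r)\geq2s_{n-r}\geq2s_{n-q}.$$
Taking $Y'=Y$ in \eqref{e:step}, we obtain
\begin{equation}\label{e:rec}
s_n\geq s_{n-1}+2s_{n-q}\qquad(n\geq q).
\end{equation}

Let us check that $s_{2q}\geq1$. In the first case, $Y$ has $q$-color $0$ and $\beta$ has $q$-color $1$. In the second case $F^q(Y)\subset B_1$, so $q$ applications of \eqref{e:step} give $s_{2q}\geq d_q(B_1,\beta)$. Since $T^{-1}(\beta)$ is outside $\beta$, every path of $W$ from $B_1$ to $\beta$ meets $T(\beta)$. This arc has $q$-color $2$, so $d_q(B_1,\beta)\geq1$.

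The inequality $s_n\geq\lambda^{n-3q+1}$ is therefore true for $2q\leq n\leq3q-1$. By \eqref{e:rec} and the definition of $\lambda$, it is true for all $n\geq2q$. The sets $B_0$ and $B_1$ are on opposite sides of $\beta$, and one of them lies in $Y$, so $d_n(B_0,B_1)\geq s_n$. Finally, $F^{2q}(\beta)\subset B_1$ and $F^{2q}(\beta')\subset B_2$. Hence, for $n\geq4q$,
$$d_n(\beta,\beta')\geq d_{n-2q}(B_1,B_2)=d_{n-2q}(B_0,B_1)\geq\lambda^{n-5q+1}.\qedhere$$
\end{proof}

\subsection{Horseshoes in the universal covering space}

\begin{proposition}\label{p:horseshoe}
Let $n>5q$. There exist a compact set $\widetilde Z\subset\Delta$ and a homeomorphism $g$ of $\widetilde Z$, locally of the form $T^{-j}F^n$, for which $\widetilde Z$ is a horseshoe with $m\geq\lambda^{n-5q}$ symbols.
\end{proposition}

\begin{proof}
We first turn the changes of color into disjoint bridges. Set
$$K=\Delta\cap\bigcup_jF^{-(n-1)}(B_j),\qquad O=\Delta\cap\bigcup_jF^{-n}(\Int(B_j)).$$
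The set $K$ is compact and contains $\beta\cup\beta'$, and $O$ is an open neighborhood of $K$ in $\Delta$. Each connected component of $O$ is open in $\Delta$, is arcwise connected, and has a single $n$-color. Finitely many components meet $K$, each one in a compact set. Call such a component \emph{long} if it meets both $A_0$ and $A_1$. Let $K^*$ be the compact set obtained from $K$ by removing the long components. No connected subset of $K^*$ meets both $A_0$ and $A_1$.

The bridges $\beta$ and $\beta'$ lie in different long components. Choose a bridge in each of the other long components, and number all these bridges in order as
$$b_0=\beta,\ b_1,\ \dots,\ b_l=\beta'.$$
Let $C_i$ be the component containing $b_i$, and $j_i$ its color. The rectangle $\Delta_i\subset\Delta$ between $b_{i-1}$ and $b_i$ meets no long component other than $C_{i-1}$ and $C_i$.

By (F2), there is a path in $\Delta_i\setminus K^*$ from $b_{i-1}$ to $b_i$. It has a subpath joining the disjoint compact sets $b_{i-1}\cup(K\cap C_{i-1})$ and $b_i\cup(K\cap C_i)$ whose interior avoids both, and hence avoids $K$. Join these subpaths by paths lying in the sets $C_i$. We get a path $\sigma$ from $\beta$ to $\beta'$ with $\nu_{n-1}(\sigma)\leq m$, where $m$ is the cardinality of
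$$J=\{i\in\{1,\dots,l\}\mid j_{i-1}\neq j_i\}.$$
Proposition \ref{p:count} gives $m\geq\lambda^{n-5q}>1$.

For $i\in J$, set $g_i=T^{-j_{i-1}}F^n$ and $Q_i=\Delta_i\cap g_i^{-1}(\Delta)$. We have $g_i(b_{i-1})\subset B_0$ and $g_i(b_i)\subset B_{j_i-j_{i-1}}$. So the compact set $Q_i$ avoids $b_{i-1}\cup b_i$, and the sets $Q_i$ are pairwise disjoint. Define $g:\bigcup_{i\in J}Q_i\to\Delta$ by $g\vert_{Q_i}=g_i$. This map is continuous, and it is injective by Lemma \ref{l:rectangle}(2). The set $\widetilde Z$ of points with a full $g$-orbit is compact, and $g$ restricts to a homeomorphism of $\widetilde Z$. The itinerary map $\widetilde Z\to J^\Z$ is continuous and intertwines $g$ with the shift. It remains to realize the periodic itineraries by periodic points, since surjectivity then follows by density.

A path that crosses $\Delta$ has a subpath in $\Delta_i$ joining $b_{i-1}$ and $b_i$. By Lemma \ref{l:rectangle}(1), it has a subpath in $Q_i$ whose image by $g$ crosses $\Delta$. Fix $i_0,\dots,i_{p-1}$ in $J$, and let $Q$ be the compact set of points $x$ such that $g^k(x)\in Q_{i_k}$ for $0\leq k<p$. By induction, every path that crosses $\Delta$ has a subpath in $Q$ whose image by $g^p$ crosses $\Delta$.

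Choose coordinates $(x_1,x_2)\in[0,1]^2$ on $\Delta$ in which $\beta$ and $\beta'$ are the sides $x_1=0$ and $x_1=1$. By the intermediate value theorem, the compact set $\{x\in Q\mid g^p(x)_1=x_1\}$ meets every crossing path. By (F2), it contains a connected set meeting the sides $x_2=0$ and $x_2=1$. The function $g^p(x)_2-x_2$ vanishes somewhere on this connected set. So $g^p$ has a fixed point in $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

The covering projection $\pi:P\to\Sigma$ satisfies $\pi\circ g=f^n\circ\pi$ on $\widetilde Z$. We show that it is injective on $\widetilde Z$.

Suppose that $x$ and $U(x)$ belong to $\widetilde Z$, where $U\in G$. For every $k\geq0$ there are integers $a_k$, $a'_k$ such that
$$F^{nk}(x)\in T^{a_k}(\Delta),\qquad UF^{nk}(x)\in T^{a'_k}(\Delta).$$
Each element $T^{-a'_k}UT^{a_k}$ sends a point of $\Delta$ into $\Delta$, so these elements form a finite subset of $G$. By (F1) applied to $F$, the sequence $(a_k)$ is unbounded. Hence there exist $k,l$ with $a_k\neq a_l$ and $T^{-a'_k}UT^{a_k}=T^{-a'_l}UT^{a_l}$, that is,
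$$UT^{a_k-a_l}U^{-1}=T^{a'_k-a'_l}.$$
Since $\Sigma$ is not a torus, (F3) shows that $U$ is a power of $T$. By Lemma \ref{l:rectangle}(2), it is the identity.

Therefore $\pi(\widetilde Z)$ is a horseshoe for $f^n$ with $m\geq\lambda^{n-5q}$ symbols. It contains at least $m$ fixed points of $f^n$, and $n\,h(f)\geq\log m\geq(n-5q)\log\lambda$. Letting $n$ tend to $+\infty$ gives $h(f)\geq\log\lambda$. \qed

\section{Examples with minimal entropy}\label{s:sharp}

We now prove Theorem \ref{th:sharp}. Fix $q\geq1$ and set $\ell=q-\frac12$, $\delta=\frac1{10}$. We construct an isotopy of the annulus $\R/\ell\Z\times\R$ supported in $\{|y|\leq5\}$. It can be transferred to $M$ by embedding this annulus in a disk. For $x\in\R/\ell\Z$, we write $|x|$ for the distance from $x$ to $0$.

The map is the composition of a flow and a narrow upward push. Under the flow, orbits descend at each turn until they are trapped. A recurrent orbit of the map must use the push at every turn, and has two ways of doing so.

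\subsection{The flow}

Consider the open annulus
$$\Sigma=\{|y|<5\}\setminus\Big(\{|x|\geq\delta,\ y=0\}\cup\{x=\ell/2,\ y\leq0\}\Big).$$
Let $\F$ be its foliation by vertical segments, oriented downward. A path is transverse when $x$ increases along it. Let $E$ be the leaf $\{0\}\times(-5,5)$.

Set $\theta(y)=e^{1-1/y^2}$, with $\theta(0)=0$. Choose smooth functions $u,\zeta,\chi$ with values in $[0,1]$, and a smooth function $w\geq0$, such that:
\begin{itemize}
\item $u(x)>0$ exactly when $|x|<\delta$, and $u(x)=1$ if $|x|\leq\delta/2$;
\item $\zeta(x)=0$ exactly when $x=\ell/2$, and $\zeta(x)=1$ if $|x|\leq\delta$;
\item $\chi(y)>0$ exactly when $|y|<5$, and $\chi(y)=1$ if $|y|\leq4$;
\item $w(x)$ is supported in $(-\delta/2,0)$ and has integral $2$.
\end{itemize}
Define
$$v(x,y)=\begin{cases}\chi(y)\big(u(x)+(1-u(x))\theta(y)\big)&\text{if } y\geq0,\\ \chi(y)\big(u(x)+(1-u(x))\zeta(x)\theta(y)\big)&\text{if } y\leq0.\end{cases}$$
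This function is smooth because $\theta$ is flat at $0$. It satisfies $0\leq v\leq e$ and is positive exactly on $\Sigma$. Let $(\Phi^t)$ be the flow of the vector field
$$v(x,y)\big(\partial_x-w(x)\chi(y)\partial_y\big).$$
Its orbits in $\Sigma$ are transverse to $\F$.

The forward orbit of $(0,y)\in E$ returns to $E$ if and only if $y>0$. Its first return is then $(0,\psi(y))$, where $\psi$ is the time-two map of $-\chi\partial_y$. One has $\psi(y)<y$ on $(-5,5)$, and $\psi(y)=y-2$ on $[-2,4]$. The return time satisfies $\tau(y)\geq\ell/e>\frac16$. For $0<y\leq1$,
\begin{equation}\label{e:tau}
\tau(y)=\int_0^\ell\frac{dx}{u(x)+(1-u(x))\theta(y)},\qquad -\tau'(y)\geq(\ell-2\delta)\frac{\theta'(y)}{\theta(y)^2}\geq\frac12.
\end{equation}
Moreover $\tau(1)=q-\frac12$, and $\tau(y)\to+\infty$ as $y\to0^+$. So there is a unique $y_*\in(0,1)$ with $\tau(y_*)=q-\frac14$.

\subsection{The diffeomorphism and its transverse trajectories}

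Let $\xi\geq0$ be a smooth function on $\R$ that is positive exactly on $(-4,1)$. Let $(\rho^s)$ be the flow of $\xi\partial_y$, and $\eta$ a primitive of $1/\xi$ on $(-4,1)$. On this interval, $\eta(\rho^s(y))=\eta(y)+s$. Choose a smooth even function $\omega\geq0$, positive exactly on $(-1,1)$, with $\omega'<0$ on $(0,1)$ and
$$\omega(0)=\eta(y_*)-\eta(-3).$$

Since return times exceed $\frac16$, the formula $\Psi(t,y)=\Phi^{t-1/8}(0,y)$ defines a smooth embedding of $(-\frac1{24},\frac1{24})\times(-5,5)$ into $\Sigma\setminus E$. The forward orbit of $\Psi(t,y)$ first meets $E$ at $(0,y)$, at time $\frac18-t$. Fix $\varepsilon\in(0,\frac1{24})$, to be chosen later. Define a diffeomorphism $H$, supported in the disk $D=\Psi([-\varepsilon,\varepsilon]\times[-4,1])$, by
$$H(\Psi(t,y))=\Psi\big(t,\rho^{\omega(t/\varepsilon)}(y)\big),$$
and set $f=\Phi^1\circ H$. Let $I$ be the isotopy that goes from the identity to $H$ by replacing $\omega$ with $s\omega$, $0\leq s\leq1$, and then follows $\Phi^t\circ H$, $0\leq t\leq 1$. Its domain is $\Sigma$.

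\begin{lemma}\label{l:example}
The isotopy $I$ is maximal and $\F$ is transverse to $I$. For $z=\Psi(0,-3)$, the path $I^q_\F(z)$ has an $\F$-transverse self-intersection.
\end{lemma}

\begin{proof}
The trajectory of a point of $\Sigma\setminus D$ is a flow segment. The trajectory of $\Psi(t,y)\in D$ is homotopic in $\Sigma$ to a path made of three pieces. This path follows the flow up to $(0,y)$, moves along $E$, and then follows the flow for the time $\frac78+t$. Tilting the middle piece slightly makes the path transverse. So $\F$ is transverse to $I$. In particular, the natural lift $F$ of $f\vert_\Sigma$ strictly increases $x$, so $I$ is maximal.

We have $H(z)=\Phi^{-1/8}(0,y_*)$. For $1\leq j<q$, the point $\Phi^j(H(z))$ needs a time $q-j-\frac18\geq\frac78$ to reach $E$, so it is not in $D$. Thus
$$z=\Phi^{-1/8}(0,-3),\qquad f^q(z)=\Phi^{q-1/8}(0,y_*)=\Phi^{1/8}(0,y_*-2).$$
Along the two flow segments of duration $\frac18$ that appear here, we have $y\leq-1$, and $v\geq1$ as long as $|x|\leq\delta$. Since $\frac18>\delta$, a lift $\widetilde\gamma$ of $I^q_\F(z)$ starts in $(-\ell/2,-\delta)\times(-5,0)$ and ends in $(\ell+\delta,3\ell/2)\times(-5,0)$.

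The preimage of $\Sigma$ in $\R^2$ is its universal covering space. To get past $\{\ell/2\}\times(-5,0]$, the path $\widetilde\gamma$ must run above $[\delta,\ell-\delta]\times\{0\}$. So it has a subpath going from the leaf $\{\ell-\delta\}\times(0,5)$ to the leaf $\{\ell+\delta\}\times(-5,0)$. Its translate by $(\ell,0)$ has a subpath going from $\{\ell-\delta\}\times(-5,0)$ to $\{\ell+\delta\}\times(0,5)$. These two subpaths intersect transversally.
\end{proof}

\subsection{Coding of the recurrent orbits}

Let $\Lambda$ be the invariant Borel set of points of $\Sigma$ that are recurrent for both $f$ and $f^{-1}$. Let $\Omega_q\subset\{-1,0,1\}^\Z$ be the subshift of sequences whose nonzero symbols are at least $q$ places apart. Give the point $\Psi(t,y)\in D$ the symbol $\mathrm{sign}(t)$, and give the symbol $0$ to points outside $D$.

\begin{lemma}\label{l:coding}
If $\varepsilon$ is small enough, the itinerary map sends $\Lambda$ injectively into $\Omega_q$.
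\end{lemma}

\begin{proof}
Let $p\in\Lambda$. The first coordinate increases strictly along a lifted orbit of $p$. It is unbounded in both directions. Indeed, by recurrence, a finite limit would be congruent modulo $\ell$ to the first coordinate of every point of the orbit.

Consider the broken trajectory which, at each integer time $j$, jumps from $f^j(p)$ to $H(f^j(p))$ and then follows the flow until time $j+1$. It meets $E$ infinitely often in both directions, at successive points $(0,y_k)$, $k\in\Z$. Every visit of the $f$-orbit to $D$ is followed by a meeting with $E$ before the next integer time. So there is at most one such visit between two consecutive meetings. A jump does not change the time needed to reach $E$.

We claim that $0<y_k<1$. If $y_k\leq0$, the forward flow line of $(0,y_k)$ never meets $E$ again, and hence never meets $D$, which is impossible. Suppose that $y_k\geq1$. The maps $\rho^s$ fix every point of $[1,5)$, so $y_{k-1}=\psi^{-1}(y_k)>1$. By induction, $y_{k-j}=\psi^{-j}(y_k)\to5$. The backward orbit of $p$ then tends to $\{y=5\}$, which contradicts recurrence.

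Consequently $\psi(y_{k-1})=y_{k-1}-2<0<y_k$, and a jump must occur between the two meetings. So the visits of the orbit to $D$ are exactly of the form
$$f^{n_k}(p)=\Psi(t_k,y_{k-1}-2),\qquad k\in\Z.$$
The $k$-th meeting with $E$ occurs at time $n_k+\frac18-t_k$. This gives
\begin{align}
\tau(y_k)&=n_{k+1}-n_k-t_{k+1}+t_k,\label{e:time}\\
\omega(t_k/\varepsilon)&=\eta(y_k)-\eta(y_{k-1}-2).\label{e:height}
\end{align}
Since $\tau(y_k)>q-\frac12$ and $|t_{k+1}-t_k|<\frac1{12}$, equation \eqref{e:time} gives $n_{k+1}-n_k\geq q$. It then gives $\tau(y_k)>q-\frac14$, that is, $y_k<y_*$. By \eqref{e:height}, the number $\omega(t_k/\varepsilon)$ lies in the compact interval
$$N=[\eta(0)-\eta(-1),\ \eta(y_*)-\eta(-2)]\subset(0,\omega(0)).$$
In particular $t_k\neq0$. So the itinerary of $p$ belongs to $\Omega_q$, and it determines the times $n_k$ and the signs of the $t_k$.

Let $p'\in\Lambda$ have the same itinerary, with associated sequences $(t'_k)$ and $(y'_k)$ indexed so that $n'_k=n_k$. Set $a=\sup_k|t_k-t'_k|$ and $b=\sup_k|y_k-y'_k|$. By \eqref{e:tau} and \eqref{e:time}, we have $b\leq4a$. The two inverse branches of $\omega$ are Lipschitz on $N$, and $\eta$ is Lipschitz on $[-2,y_*]$. So \eqref{e:height} gives $a\leq C\varepsilon b$, where $C$ does not depend on $\varepsilon$. If $4C\varepsilon<1$, then $a=b=0$ and $p=p'$.
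\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

Choose $\varepsilon$ as in Lemma \ref{l:coding}. Let $c_n$ be the number of words of length $n$ in $\Omega_q$, with $c_n=1$ for $n\leq0$. Distinguishing according to the last symbol gives $c_n=c_{n-1}+2c_{n-q}$ for $n\geq1$. By induction, $c_n\leq\lambda_q^{\,n+q}$ for $n\geq1-q$. Lemma \ref{l:coding} then shows that $f^n$ has at most $\lambda_q^{\,n+q}$ fixed points in $\Sigma$.

Let $\mu$ be an ergodic invariant probability measure of the extension of $f$ to the one-point compactification of $M$. If $\mu(\Sigma)=0$, then $\mu$ is carried by fixed points and has zero entropy. Otherwise $\mu(\Lambda)=1$ by Poincar\'e recurrence. The itinerary map, being Borel and injective, identifies $(f,\mu)$ with the shift endowed with an invariant measure on $\Omega_q$. Hence $h_\mu(f)\leq\log\lambda_q$, and the variational principle gives $h(f)\leq\log\lambda_q$. The opposite inequality follows from Lemma \ref{l:example} and Theorem \ref{th:lower}. \qed

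\end{document}
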